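\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Om}{\Omega}
\newcommand{\md}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\Co}{\mathcal C}

\title{A short proof of the characterization of gradient\\
DiPerna--Majda measures up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kru\v z\'{\i}k's characterization of the
DiPerna--Majda measures generated by $L^p$-bounded gradients, $1<p<\infty$, on a
$C^1$ domain, for the compactification by the sphere and without boundary
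conditions. Necessity follows from one localization inequality, tested with three
explicit integrands. For sufficiency, pure concentrations are shown to form a
closed convex cone, so that one separation argument produces all singular
concentrations, in the interior and at the boundary together. The proof uses neither
the decomposition lemma nor any earlier characterization of gradient Young measures.
\end{abstract}

\section{Introduction}

A bounded sequence in $L^p$ can fail to converge strongly because it oscillates or
because it concentrates. Young measures \cite{Y} record the first effect, and the
measures of DiPerna and Majda \cite{DM} record both; see also \cite{AB}. Which of
these measures come from gradients was decided by Kinderlehrer and Pedregal
\cite{KP1,KP2} for oscillations, by Fonseca, M\"uller, and Pedregal \cite{FMP} for
concentrations inside the domain, and by Ka\l amajska and Kru\v z\'{\i}k \cite{KK}
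under a Dirichlet condition. Kru\v z\'{\i}k \cite{K} removed the Dirichlet condition
and showed that concentrations at the boundary are governed by quasiconvexity at
the boundary in the sense of Ball and Marsden \cite{BM}. Kr\"omer and
Kru\v z\'{\i}k \cite{KrK} extended this to finer compactifications, which we do not
consider. For $p=1$ we refer to \cite{KRi,BKK}, and for other differential
constraints to \cite{GKR,KRa}.

The half-space in the condition of Ball and Marsden appears by scaling. Let
$\varphi\in C_c^1(\R^n;\R^m)$, $x\in\bar\Om$, and
\begin{equation}\label{bubble}
\varphi_r(z):=r^{1-n/p}\varphi\big((z-x)/r\big),\qquad r>0 .
\end{equation}
As $r\to0$, the gradients $\nabla\varphi_r$ concentrate at $x$, and the rescaled
domains $(\Om-x)/r$ tend to $\R^n$ if $x\in\Om$ and to a half-space if
$x\in\partial\Om$. We shall see that these concentrations, and limits of their
sums, account for the whole singular part of a gradient DiPerna--Majda measure.

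Our aim is a simpler proof of the main theorem of \cite{K}, which is
Theorem~\ref{main} below. The proof in \cite{K} takes as known the decomposition
lemma of \cite{FMP} and the characterizations in \cite{KP2,FMP,KK}. It then reflects
the measure into a larger domain, realizes Dirac masses at the boundary, approximates
a general boundary measure by sums of rotated Dirac masses, and joins the result to
an interior construction. The proof in \cite{KrK} also separates the boundary from
the interior, and builds on \cite{KK,Kr}. Two observations make all these steps
unnecessary.
\begin{itemize}
\item[(i)] A homogeneous integrand that is quasiconvex at zero can be replaced by an
integrand with the same recession function that is still quasiconvex at zero and
vanishes on a large ball (Lemma~\ref{blind}). In the limit such integrands see only
concentrations, so the sequence never has to be decomposed.
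\item[(ii)] The measures generated by purely concentrating gradients form a closed
convex cone (Lemma~\ref{cone}). We separate this cone from a point by a function of
both position and direction (Proposition~\ref{singular}). The varying normal then
causes no difficulty, because it is used at one point at a time.
\end{itemize}
Apart from basic measure theory, functional analysis, and Sobolev spaces, we use
only Dacorogna's formula \eqref{relax} and Lipschitz truncation
(Lemma~\ref{trunc}).

Several ingredients are borrowed. The use of the Hahn--Banach theorem goes back to
\cite{KP1,KP2,FMP}, and it is applied to position-dependent measures in \cite{KRi}.
Proposition~\ref{regular} is the usual argument by separation and averaging over
small cubes; cf.\ \cite{S,KRa}. Lipschitz truncation is due to Acerbi and Fusco
\cite{AF}. It underlies the decomposition lemma in \cite{FMP}, and Zhang \cite{Z}
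used it to construct quasiconvex functions. That concentrations on different scales
add up is an observation in the manner of Brezis and Lieb \cite{BL}; Gennaioli and
Rindler \cite[Prop.~2.2]{GR} use it to prove convexity of a set of $L^1$
concentration measures. We flatten the boundary as in \cite{BM,K}, and we handle
null sets by approximation from above as in \cite{FMP,KrK}.

\subsection{Basic notation}
Throughout, $m,n\ge1$, $1<p<\infty$, and $\Om\subset\R^n$ is a bounded domain with a
$C^1$ boundary and outer unit normal $\varrho(x)$. We write $\M:=\R^{m\times n}$, and
$S$ is the unit sphere of $\M$. The integral of $v$ with respect to a measure $\nu$
is $\la\nu,v\ra$. ``Almost all'' refers to the Lebesgue measure unless another
measure is named, and $\sigma=d_\sigma\,\md x+\sigma_s$ is the Lebesgue
decomposition of $\sigma$. ``Homogeneous'' means continuous and positively
$p$-homogeneous. Test functions $\varphi$ take values in $\R^m$.

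Let $\beta=\M\cup S$ be the compactification of $\M$ by the sphere, identified with
the closed unit ball through $s\mapsto s/(1+|s|)$. We put
\[
\Upsilon:=\{v=v_0\,(1+|\cdot|^p);\ v_0\in C(\beta)\},\qquad
E:=\{h=h_0\,(1+|s|^p);\ h_0\in C(\bar\Om\times\beta)\}.
\]
With the maximum norms of $v_0$ and $h_0$ these are separable Banach spaces, and the
products $g(x)v(s)$ with $g\in C(\bar\Om)$, $v\in\Upsilon$ span a dense subspace of
$E$. A continuous $h$ lies in $E$ exactly if $h-h_\infty=o(|s|^p)$, uniformly in $x$,
for a continuous function $h_\infty$ that is homogeneous in $s$. This
\emph{recession function} agrees with $h_0$ on $\bar\Om\times S$. We define
$v_\infty$ in the same way.

For $h\in E$ and $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{cont}
|h(x,s+t)-h(x,s)|\le\eps(1+|s|^p)+C_\eps|t|^p
\qquad(x\in\bar\Om,\ s,t\in\M).
\end{equation}
Indeed, if $|t|\le\delta(1+|s|)$ with $\delta$ small, then $s$ and $s+t$ are close
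in $\beta$ and $(1+|s+t|^p)/(1+|s|^p)$ is close to $1$. The first term then
suffices, by uniform continuity of $h_0$. Otherwise the second term suffices, by the
growth of $h$.

\subsection{Quasiconvex functions}
A continuous $f:\M\to\R$ is \emph{quasiconvex} if
$\int_{\R^n}(f(s+\nabla\varphi)-f(s))\,\md y\ge0$ for all $s\in\M$ and
$\varphi\in C^1_c(\R^n)$. The envelope $Qv$ is the supremum of the quasiconvex
functions below $v$, and $Qv\equiv-\infty$ if there are none. For $v\in\Upsilon$ and
any open cube $P$, Dacorogna's formula (see the Appendix) reads
\begin{equation}\label{relax}
Qv(s)=\inf_{\varphi\in C^1_c(P)}\frac1{|P|}\int_P v(s+\nabla\varphi)\,\md y .
\end{equation}
For a unit vector $\varrho$, let $B_\varrho:=\{y;\ |y|<1,\ y\cdot\varrho<0\}$. As in
\cite{K}, we put
\[
Q_{b,\varrho}v(0):=\inf_w\frac1{|B_\varrho|}\int_{B_\varrho}v(\nabla w)\,\md y ,
\]
where $w\in W^{1,p}(B_\varrho;\R^m)$ vanishes on the curved part of
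$\partial B_\varrho$.

To treat the two notions together, let $H_x:=\R^n$ for $x\in\Om$ and
$H_x:=\{y;\ y\cdot\varrho(x)<0\}$ for $x\in\partial\Om$. Define
\[
K_x:=\Big\{\psi\text{ homogeneous};\ \int_{H_x}\psi(\nabla\varphi)\,\md y\ge0
\text{ for all }\varphi\in C^1_c(\R^n)\Big\}.
\]
By mollification, the inequality extends to all compactly supported
$\varphi\in W^{1,p}(\R^n;\R^m)$. For homogeneous $\psi$ we have
\begin{equation}\label{Kx}
\psi\in K_x\iff
\begin{cases}Q\psi>-\infty&\text{if }x\in\Om,\\
Q_{b,\varrho(x)}\psi(0)=0&\text{if }x\in\partial\Om.\end{cases}
\end{equation}
To see this, note that by homogeneity the two infima at $s=0$ are either $0$ or
$-\infty$. Every $\varphi\in C^1_c(\R^n)$ becomes a competitor after a dilation and,
for the cube, a translation. Conversely, a competitor on $B_\varrho$ extends, by
zero and then by reflection, to a compactly supported map in $W^{1,p}(\R^n;\R^m)$.

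\subsection{DiPerna--Majda measures}
Let $\sigma$ be a finite positive measure on $\bar\Om$, and let
$\{\hat\nu_x\}_{x\in\bar\Om}$ be a measurable family of probability measures on
$\beta$. A bounded sequence $\{y_k\}\subset L^p(\Om;\M)$ \emph{generates}
$(\sigma,\hat\nu)$ if
\begin{equation}\label{gen}
\lim_{k\to\infty}\int_\Om h(x,y_k)\,\md x
=\int_{\bar\Om}\la\hat\nu_x,h_0(x,\cdot)\ra\,\sigma(\md x)\qquad\text{for all }h\in E.
\end{equation}
It is enough to test with $h=g(x)v(s)$. The set of all $(\sigma,\hat\nu)$ generated
in this way is denoted by $\mathcal{DM}^p_{\mathcal S}(\Om;\M)$.

Given such a measure, put $\theta(x):=\int_\M(1+|s|^p)^{-1}\hat\nu_x(\md s)$. Testing
with $h=g(x)$ shows that $\theta\sigma$ is the Lebesgue measure on $\Om$. Hence
$\sigma$-null sets are Lebesgue null, and
\begin{equation}\label{theta}
\theta\,d_\sigma=1\ \text{ a.e. in }\Om,\qquad
\theta=0\ \text{ $\sigma$-a.e. on }\partial\Om .
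\end{equation}
We split $\hat\nu_x$ into its parts on $\M$ and on $S$:
\[
\nu_x:=\frac{\hat\nu_x|_\M}{\theta(x)(1+|\cdot|^p)},\qquad
\mu_x:=\hat\nu_x|_S,\qquad \mu:=\mu_x(\md s)\,\sigma(\md x),
\]
with $\nu_x:=\delta_0$ where $\theta(x)=0$. Each $\nu_x$ is a probability measure
with a finite $p$-th moment, and
\begin{equation}\label{split}
\la\hat\nu_x,v_0\ra=\theta(x)\la\nu_x,v\ra+\la\mu_x,v_\infty\ra
\qquad(v\in\Upsilon).
\end{equation}
Thus \eqref{gen} becomes
\begin{equation}\label{pair}
\lim_{k\to\infty}\int_\Om h(x,y_k)\,\md x=[\nu,\mu](h):=
\int_\Om\la\nu_x,h(x,\cdot)\ra\,\md x+\int_{\bar\Om\times S}h_\infty\,\md\mu .
\end{equation}

More generally, a \emph{pair} $(\nu,\mu)$ consists of a measurable family of
probability measures $\nu_x$ on $\M$ with
$\int_\Om\la\nu_x,|\cdot|^p\ra\,\md x<\infty$ and a finite positive measure $\mu$ on
$\bar\Om\times S$. A sequence generates the pair if \eqref{pair} holds for all
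$h\in E$. Pairs \emph{converge} if the numbers $[\nu,\mu](h)$ converge for every
$h\in E$. This is weak* convergence of positive measures on the compact metric
space $\bar\Om\times\beta$, so it is metrizable.

\begin{lemma}\label{shift}
Let $\{y_k\}$ generate $(\nu,\mu)$, and let $F_k\to F$ in $L^p(\Om;\M)$. Then
$\{y_k+F_k\}$ generates $(\nu^F,\mu)$, where
$\la\nu^F_x,v\ra:=\la\nu_x,v(\cdot+F(x))\ra$.
\end{lemma}

\begin{proof}
Let $h\in E$ and $G\in C(\bar\Om;\M)$. By \eqref{cont}, the function
$h(x,s+G(x))$ lies in $E$ and has recession function $h_\infty$. Hence
$\int_\Om h(x,y_k+G)\,\md x\to[\nu^G,\mu](h)$. Applying \eqref{cont} on both sides, we get
\[
\limsup_{k\to\infty}\Big|\int_\Om h(x,y_k+F_k)\,\md x-[\nu^F,\mu](h)\Big|
\le C\eps+2C_\eps\|F-G\|_{L^p}^p ,
\]
with $C$ independent of $\eps$ and $G$. Let $G\to F$ in $L^p$, and then $\eps\to0$.
\end{proof}

\section{Main result}

\begin{theorem}[Kru\v z\'{\i}k \cite{K}]\label{main}
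Let $\Om\subset\R^n$ be a bounded $C^1$ domain, $1<p<\infty$, and
$(\sigma,\hat\nu)\in\mathcal{DM}^p_{\mathcal S}(\Om;\M)$. The measure
$(\sigma,\hat\nu)$ is generated by $\{\nabla u_k\}$ for some bounded sequence
$\{u_k\}\subset W^{1,p}(\Om;\R^m)$ if and only if there is
$u\in W^{1,p}(\Om;\R^m)$ with the following properties.
\begin{itemize}
\item[\rm(i)] For almost all $x\in\Om$,
\[
\nabla u(x)=d_\sigma(x)\int_\beta\frac{s}{1+|s|^p}\,\hat\nu_x(\md s).
\]
\item[\rm(ii)] For almost all $x\in\Om$ and all $v\in\Upsilon$,
\[
Qv(\nabla u(x))\le d_\sigma(x)\int_\beta\frac{v(s)}{1+|s|^p}\,\hat\nu_x(\md s).
\]
\item[\rm(iii)] For $\sigma$-almost all $x\in\Om$ and all $v\in\Upsilon$ with
$Qv_\infty>-\infty$,
\begin{equation}\label{rem}
0\le\int_{\beta\setminus\M}\frac{v(s)}{1+|s|^p}\,\hat\nu_x(\md s).
\end{equation}
\item[\rm(iv)] For $\sigma$-almost all $x\in\partial\Om$ and all $v\in\Upsilon$ with
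$Q_{b,\varrho(x)}v_\infty(0)=0$, inequality \eqref{rem} holds.
\end{itemize}
\end{theorem}

We first restate the conditions. Given $u$, fix a Borel representative of
$\nabla u$ that is finite everywhere on $\bar\Om$, and put
\[
\gamma:=\nu^{-\nabla u},\qquad
L_x(v):=\theta(x)\la\gamma_x,v\ra+\la\mu_x,v_\infty\ra .
\]
Each $L_x$ is a bounded linear functional on $\Upsilon$, and $x\mapsto L_x(v)$ is
$\sigma$-integrable. By \eqref{theta} and \eqref{split}, and since $p>1$, condition
(i) says that $\nabla u(x)$ is the mean of $\nu_x$. Translations of the argument map
$\Upsilon$ onto itself, commute with $Q$, and preserve recession functions.
Replacing $v$ by $v(\cdot-\nabla u(x))$, we see that (ii) is equivalent to
\begin{equation}\label{J}
Qv(0)\le d_\sigma(x)L_x(v)\qquad\text{for a.a. $x\in\Om$ and all $v\in\Upsilon$.}
\end{equation}
Finally, by \eqref{Kx}, conditions (iii) and (iv) together say that
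\begin{equation}\label{C}
\la\mu_x,\psi\ra\ge0\qquad\text{for $\sigma$-a.a. $x\in\bar\Om$ and all $\psi\in K_x$.}
\end{equation}

\section{Necessary conditions}

Let $\{u_k\}$ be bounded in $W^{1,p}(\Om;\R^m)$, and let $\{\nabla u_k\}$ generate
$(\sigma,\hat\nu)$. After passing to a subsequence, $u_k\rightharpoonup u$. Testing
\eqref{pair} with $g(x)s_{ij}$ gives (i). Choose $w_k\in C^1(\R^n;\R^m)$ with
$w_k-(u_k-u)\to0$ in $W^{1,p}(\Om;\R^m)$. Then $w_k\to0$ in $L^p(\Om;\R^m)$ by
Rellich's theorem, and $\{\nabla w_k\}$ generates $(\gamma,\mu)$ by
Lemma~\ref{shift}.

Call $v\in\Upsilon$ \emph{admissible} in an open set $U\subset\R^n$ if
\[
\int_{\Om\cap V}v(\nabla\varphi)\,\md x\ge0
\qquad\text{for all open $V\subset U$ and all $\varphi\in C^1_c(V)$.}
\]

\begin{proposition}\label{local}
For $\sigma$-almost all $x\in\bar\Om$, we have $L_x(v)\ge0$ for every
$v\in\Upsilon$ that is admissible in some neighborhood of $x$.
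\end{proposition}

\begin{proof}
Let $v$ be admissible in $U$, let $V\subset U$ be open, and let
$\eta\in C^1_c(V;[0,1])$. We have $\nabla(\eta w_k)-\eta\nabla w_k\to0$ in
$L^p(\Om;\M)$. The function $v(\eta(x)s)$ lies in $E$, has recession function
$\eta^pv_\infty$, and equals $v(0)$ for $x\notin V$. So \eqref{cont} and
\eqref{pair} give
\[
0\le\lim_{k\to\infty}\int_{\Om\cap V}v(\nabla(\eta w_k))\,\md x
=\int_{\Om\cap V}\la\gamma_x,v(\eta(x)\,\cdot)\ra\,\md x
+\int_{\bar\Om}\eta^p\la\mu_x,v_\infty\ra\,\sigma(\md x).
\]
Let $\eta$ tend pointwise to the indicator function of $V$. By dominated
convergence, $\int_{\bar\Om\cap V}L_x(v)\,\sigma(\md x)\ge0$. Since $V$ is an
arbitrary open subset of $U$, outer regularity yields $L_x(v)\ge0$ for
$\sigma$-almost all $x\in\bar\Om\cap U$.

Discard the exceptional sets for all $v$ in a countable dense set $D\subset\Upsilon$
and all rational balls $U$ in which $v$ is admissible. Let $x$ be a remaining point,
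and let $v\in\Upsilon$ be admissible near $x$. Every $v'\in D$ with $v'\ge v$ is
admissible near $x$ too, so $L_x(v')\ge0$. Such $v'$ come arbitrarily close to $v$,
as one sees by approximating $v+\eps(1+|\cdot|^p)$. Hence $L_x(v)\ge0$.
\end{proof}

It remains to choose admissible integrands. The only choice that is not obvious is
supplied by the next lemma.

\begin{lemma}\label{blind}
Let $\psi$ be homogeneous, with $\int_{\R^n}\psi(\nabla\varphi)\,\md y\ge0$ for all
$\varphi\in C^1_c(\R^n)$. Then there is $v\in\Upsilon$ such that $v_\infty=\psi$,
$v(s)=0$ for $|s|\le1$, and $\int_{\R^n}v(\nabla\varphi)\,\md y\ge0$ for all
$\varphi\in C^1_c(\R^n)$.
\end{lemma}

\begin{proof}
Let $c$ be the constant of the Lipschitz truncation, Lemma~\ref{trunc}. Put
\[
\psi^*(s):=\max_{|t|\le c}\psi(s-t),\qquad
\chi(s):=\min\{1,(|s|-2)^+\},\qquad C:=\max_{|s|\le3}|\psi^*(s)| ,
\]
so that $\psi^*\le\chi\psi^*+C$. Define
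\[
v(s):=\chi(s)\psi^*(s)+cC\,(|s|-1)^+ .
\]
This function vanishes for $|s|\le1$. By \eqref{cont} and $p>1$, it lies in
$\Upsilon$ and $v_\infty=\psi$.

Given $\varphi$, Lemma~\ref{trunc} provides a bounded open set $A$ with
$|A|\le c\int(|\nabla\varphi|-1)^+\md y$ and a Lipschitz map $z$ with
$|\nabla z|\le c$, such that $z=\varphi$ and $|\nabla\varphi|\le2$ outside $A$. Thus
$\varphi-z$ has compact support, and both $\nabla(\varphi-z)$ and
$\chi(\nabla\varphi)$ vanish almost everywhere outside $A$. Therefore
\[
0\le\int_A\psi(\nabla\varphi-\nabla z)\,\md y
\le\int_A(\chi\psi^*)(\nabla\varphi)\,\md y+C|A|
\le\int_{\R^n}v(\nabla\varphi)\,\md y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Fix a point $x$ at which the conclusion of Proposition~\ref{local} holds.

\smallskip
\emph{Condition} (ii). Let $x\in\Om$ and $Qv(0)>-\infty$. If $f\le v$ is
quasiconvex, $V\subset\Om$ is open, and $\varphi\in C^1_c(V)$, then
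$\int_Vv(\nabla\varphi)\ge\int_Vf(\nabla\varphi)\ge|V|f(0)$. Taking the supremum over
$f$ shows that $v-Qv(0)$ is admissible in $\Om$. Hence $\theta(x)Qv(0)\le L_x(v)$,
and \eqref{J} follows from \eqref{theta}.

\smallskip
\emph{Condition} (iii). Let $x\in\Om$ and $\psi\in K_x$, and take $v$ from
Lemma~\ref{blind}. For $\lambda>0$, the function $v_\lambda(s):=\lambda^pv(s/\lambda)$
is admissible in $\Om$ and has recession function $\psi$. It vanishes for
$|s|\le\lambda$, and $|v_\lambda(s)|\le C'|s|^p$ with $C'$ independent of $\lambda$.
By dominated convergence,
\[
0\le L_x(v_\lambda)=\theta(x)\la\gamma_x,v_\lambda\ra+\la\mu_x,\psi\ra
\longrightarrow\la\mu_x,\psi\ra\qquad(\lambda\to\infty).
\]

\emph{Condition} (iv). Let $x\in\partial\Om$, $\psi\in K_x$, and $\eps>0$. By
\eqref{theta} we may assume that $\theta(x)=0$. Write $\varrho=\varrho(x)$ and
$y'=y-(y\cdot\varrho)\varrho$. There is $f\in C^1(\varrho^\perp)$ with $f(0)=0$ and
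$\nabla f(0)=0$ such that the diffeomorphism
\[
\Phi(y):=x+y+f(y')\varrho
\]
maps $H_x$ onto a set that coincides with $\Om$ in a ball $U$ around $x$. We have
$\det\nabla\Phi=1$, and $R:=(\nabla\Phi)\circ\Phi^{-1}$ is continuous and equals the
identity matrix at $x$. Since $\psi$ is homogeneous, we can shrink $U$ so that
$\psi(sR(z))\le\psi(s)+\eps|s|^p$ for all $z\in U$ and $s\in\M$. For
$\varphi\in C^1_c(U)$ it follows that
\[
0\le\int_{H_x}\psi(\nabla(\varphi\circ\Phi))\,\md y
=\int_\Om\psi(\nabla\varphi\,R)\,\md z
\le\int_\Om\big(\psi(\nabla\varphi)+\eps|\nabla\varphi|^p\big)\,\md z .
\]
As $\psi+\eps|\cdot|^p$ vanishes at zero, it is admissible in $U$. Hence
$0\le L_x(\psi+\eps|\cdot|^p)=\la\mu_x,\psi\ra+\eps\mu_x(S)$, and we let $\eps\to0$.
\end{proof}

\section{Sufficient conditions}

Assume that $u$ satisfies \eqref{J} and \eqref{C}. Let $\G$ be the set of pairs
generated by gradients of maps in $W^{1,p}(\Om;\R^m)$. Since convergence of pairs is
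metrizable, diagonalization shows that a pair which is a limit of pairs in $\G$
belongs to $\G$. We split
\[
\mu=\mu^a+\mu^s,\qquad \mu^a:=\mu_x(\md s)\,d_\sigma(x)\,\md x,\qquad
\mu^s:=\mu_x(\md s)\,\sigma_s(\md x),
\]
and begin with $\mu^s$. Let $\Co$ be the set of finite positive measures $\kappa$ on
$\bar\Om\times S$ with $(\delta_0,\kappa)\in\G$.

\begin{lemma}\label{cone}
If $(\nu',\mu')\in\G$ and $\kappa\in\Co$, then $(\nu',\mu'+\kappa)\in\G$. Moreover,
$\Co$ is a weakly* closed convex cone.
\end{lemma}

\begin{proof}
Let $\{\nabla u_k\}$ generate $(\nu',\mu')$, and let $\{\nabla w_j\}$ generate
$(\delta_0,\kappa)$. For fixed $k$, Lemma~\ref{shift} shows that
$\{\nabla w_j+\nabla u_k\}_j$ generates $(\delta_{\nabla u_k},\kappa)$. These pairs
converge to $(\nu',\mu'+\kappa)$ as $k\to\infty$, which proves the first claim. In
particular, $\Co+\Co\subset\Co$. For $t\ge0$, testing with $h(x,ts)$ shows that
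$\{t\nabla w_j\}$ generates $(\delta_0,t^p\kappa)$. Finally, $\Co$ is sequentially
closed because $\G$ is. Hence it is closed, as the positive measures form a weakly*
closed and metrizable set.
\end{proof}

\begin{proposition}\label{singular}
Condition \eqref{C} implies that $\mu^s\in\Co$.
\end{proposition}

\begin{proof}
Let $x\in\bar\Om$ and $\varphi\in C^1_c(\R^n)$, and define $\varphi_r$ by
\eqref{bubble}. For $h\in E$ we have, as $r\to0$,
\begin{align*}
\int_\Om\big(h(z,\nabla\varphi_r)-h(z,0)\big)\,\md z
&=\int_{(\Om-x)/r}r^n\big(h(x+ry,r^{-n/p}\nabla\varphi(y))-h(x+ry,0)\big)\,\md y\\
&\longrightarrow\int_{H_x}h_\infty(x,\nabla\varphi(y))\,\md y .
\end{align*}
This follows by dominated convergence: the integrands are uniformly bounded and
vanish outside the support of $\varphi$, and the indicator function of $(\Om-x)/r$
tends to that of $H_x$ almost everywhere. The limit equals
$\int h_\infty\,\md\kappa_{x,\varphi}$, where $\kappa_{x,\varphi}$ is the image of
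the measure $|\nabla\varphi|^p\,\md y$ on $H_x$ under
$y\mapsto(x,\nabla\varphi(y)/|\nabla\varphi(y)|)$. Thus $\kappa_{x,\varphi}\in\Co$.

Suppose that $\mu^s\notin\Co$. By Lemma~\ref{cone} and the Hahn--Banach theorem,
there is $f\in C(\bar\Om\times S)$ with
\[
\int f\,\md\mu^s<0\le\int f\,\md\kappa\qquad\text{for all }\kappa\in\Co .
\]
Extend $f$ homogeneously in $s$. The choice $\kappa=\kappa_{x,\varphi}$ shows that
$f(x,\cdot)\in K_x$ for every $x\in\bar\Om$. By \eqref{C},
\[
\int f\,\md\mu^s=\int_{\bar\Om}\la\mu_x,f(x,\cdot)\ra\,\sigma_s(\md x)\ge0 ,
\]
which is a contradiction.
\end{proof}

\begin{proposition}\label{regular}
Condition \eqref{J} implies that $(\gamma,\mu^a)\in\G$.
\end{proposition}

\begin{proof}
Put $\ell_x:=d_\sigma(x)L_x$. By \eqref{theta},
$[\gamma,\mu^a](gv)=\int_\Om g(x)\ell_x(v)\,\md x$ for $g\in C(\bar\Om)$ and
$v\in\Upsilon$. Let $v_1=1+|\cdot|^p,v_2,v_3,\dots$ be dense in $\Upsilon$. Fix $k$
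and write $\mathbf v:=(v_1,\dots,v_k)$. For an open cube $P$ with sides parallel to
the axes, let
\[
Z:=\Big\{\frac1{|P|}\int_P\mathbf v(\nabla\varphi)\,\md x;\ \varphi\in C^1_c(P)\Big\}
\subset\R^k .
\]
By scaling, $Z$ does not depend on $P$. It contains the midpoint of any two of its
points: divide $P$ into $2^n$ equal cubes, and use a rescaled copy of each of the
two test functions on half of them. So $\bar Z$ is convex. If $P\subset\Om$ and
$a\in\R^k$, then \eqref{relax} and \eqref{J} give
\[
\inf_{\zeta\in Z}a\cdot\zeta=Q(a\cdot\mathbf v)(0)
\le a\cdot\frac1{|P|}\int_P\ell_x(\mathbf v)\,\md x .
\]
No hyperplane therefore separates this last mean value strictly from $\bar Z$, and so it
lies in $\bar Z$. Choose $\varphi_P\in C^1_c(P)$ with
\begin{equation}\label{cube}
\Big|\int_P\big(v_i(\nabla\varphi_P)-\ell_x(v_i)\big)\,\md x\Big|\le\frac{|P|}k
\qquad(1\le i\le k).
\end{equation}

Let $w_k:=\sum_P\varphi_P$, where $P$ runs through the cubes of the grid of mesh
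$1/k$ that lie in $\Om$. Their union $\Om_k$ satisfies $|\Om\setminus\Om_k|\to0$. By
\eqref{cube} with $i=1$, the sequence $\{\nabla w_k\}$ is bounded in $L^p$. Hence,
for fixed $i$, the functions $e_k:=v_i(\nabla w_k)-\ell_x(v_i)$ are bounded in
$L^1(\Om)$. Let $g\in C(\bar\Om)$ have modulus of continuity $\omega$. On each cube
we replace $g$ by its value at the center and use \eqref{cube}. For $k\ge i$ this
gives
\[
\Big|\int_\Om g\,e_k\,\md x\Big|
\le\omega\Big(\frac{\sqrt n}k\Big)\|e_k\|_{L^1}
+\|g\|_\infty\Big(\frac{|\Om|}k+\int_{\Om\setminus\Om_k}|v_i(0)-\ell_x(v_i)|\,\md x\Big)
\longrightarrow0 .
\]
The products $gv_i$ span a dense subspace of $E$, so $\{\nabla w_k\}$ generates
$(\gamma,\mu^a)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
By Propositions~\ref{singular} and~\ref{regular} and Lemma~\ref{cone}, the pair
$(\gamma,\mu^a+\mu^s)=(\gamma,\mu)$ is generated by a sequence $\{\nabla w_k\}$. We
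may assume that $\int_\Om w_k\,\md x=0$. Then $u_k:=u+w_k$ is bounded in
$W^{1,p}(\Om;\R^m)$ by the Poincar\'e inequality. By Lemma~\ref{shift},
$\{\nabla u_k\}$ generates $(\nu,\mu)$, that is, $(\sigma,\hat\nu)$.
\end{proof}

\appendix
\section{Appendix}

We record the two standard facts in the form in which they were used.

Formula \eqref{relax} is \cite[Th.~6.9]{D} if $v$ is bounded from below. The test
functions there lie in $W^{1,\infty}_0$, which by approximation gives the same
infimum. For general $v\in\Upsilon$, denote the right-hand side of \eqref{relax} by
$Rv(s)$. Clearly $Qv\le Rv\le v$, and $Rv$ is the decreasing limit of the
quasiconvex, hence rank-one convex, functions $Q(\max\{v,-j\})$. If $Rv=-\infty$ at
one point, then the same holds on every rank-one line through that point, and so
everywhere. Otherwise $Rv$ is finite and rank-one convex, hence continuous, and it
is quasiconvex by monotone convergence. In both cases $Rv\le Qv$.

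\begin{lemma}[Lipschitz truncation, cf.\ \cite{AF}]\label{trunc}
There is $c=c(m,n)$ with the following property. For every
$\varphi\in C^1_c(\R^n;\R^m)$ there are a bounded open set $A$ and a Lipschitz map
$z:\R^n\to\R^m$ such that $z=\varphi$ and $|\nabla\varphi|\le2$ outside $A$,
$|\nabla z|\le c$ almost everywhere, and
$|A|\le c\int_{\R^n}(|\nabla\varphi|-1)^+\,\md y$.
\end{lemma}

\begin{proof}
Let $M$ be the Hardy--Littlewood maximal operator, and put
$A:=\{M|\nabla\varphi|>2\}$. This set is open and bounded, and $|\nabla\varphi|\le2$
outside it. It is contained in $\{M((|\nabla\varphi|-1)^+)>1\}$, so the weak
$(1,1)$ inequality gives the bound on $|A|$. Let $B$ be a ball of radius $r$, let
$x\in B$, and let $\varphi_B$ be the mean of $\varphi$ over $B$. By
\cite[Lemma~7.16]{GT} and summation over dyadic annuli,
\[
|\varphi(x)-\varphi_B|\le c_1\int_B\frac{|\nabla\varphi(y)|}{|x-y|^{n-1}}\,\md y
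\le c_2\,r\,M|\nabla\varphi|(x).
\]
For $x,x'\notin A$, take $B$ with center $x$ and radius $2|x-x'|$ to obtain
$|\varphi(x)-\varphi(x')|\le8c_2|x-x'|$. Let $z$ be a componentwise Lipschitz
extension of $\varphi|_{\R^n\setminus A}$ with the same constant in each component.
\end{proof}

\end{document}
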